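\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\BAR}{\operatorname{Bar}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title[Homology of superelliptic families]{A splitting for the homology of families of superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_n^d$ be the cyclic $d$-fold cover of a disk branched at $n$ points. For odd $n$ we show that $H_*(\Br_n;H_1(\Sigma_n^d))$ is a direct sum of shifted homology groups of braid groups with constant coefficients $\Z/d$. The proof is one application of the Eilenberg--Zilber theorem to the Salvetti complex of type $B$. The same splitting gives short proofs of the theorems of Callegaro and Salvetti on the torsion, the Poincar\'e series and the stabilization of these groups. Their torsion bound was also stated for even $n$ and odd $d$. We show that it fails in that case, and we prove a corrected bound.
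\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 2$ and consider, for $n\ge1$, the space
$$
\mathrm E_n^d:=\Big\{(P,z,y)\in \mathrm C_n\times \mathrm D\times\C \ \Big|\ y^d=\prod_{x\in P}(z-x)\Big\},
$$
where $\mathrm C_n$ parametrizes the $n$-element subsets of the open unit disk $\mathrm D$. It is a bundle over $\mathrm C_n$ whose fibre $\Sigma_n^d$ is a superelliptic curve, so the braid group $\Br_n=\pi_1(\mathrm C_n)$ acts on $V_n:=H_1(\Sigma_n^d;\Z)$. As the bundle has a section,
$$
H_{i+1}(\mathrm E_n^d)\cong H_{i+1}(\Br_n)\oplus H_i(\Br_n;V_n).
$$
Callegaro and Salvetti \cite{CS} observed that $\mathrm E_n^d$ classifies the complex braid group $\mathrm B(d,d,n)$, and their main theorems describe the second summand. We derive those theorems from a splitting of a chain complex. For odd $n$ the splitting gives a closed formula, in which $\Z_d$ stands for $\Z/d\Z$ with the trivial action.

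\begin{thm}[see Theorem \ref{thm:odd}]\label{thm:A}
If $n$ is odd, then
$$
H_i(\Br_n;V_n)\cong\bigoplus_{k=1}^{(n-1)/2}H_{i+1-2k}(\Br_{n-2k};\Z_d).
$$
\end{thm}

For a prime $p$ put
$$
\Pi_p(q,t):=\prod_{j\geq0}\frac{1+q^{2p^j-1}t^{2p^j}}{1-q^{2p^{j+1}-2}t^{2p^{j+1}}}.
$$
The next two statements correspond to Theorems 1.2 and 1.3 of \cite{CS}.

\begin{thm}[see Theorems \ref{thm:odd}, \ref{thm:oddd}, \ref{thm:series}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item If $n$ is odd, $d$ annihilates $H_i(\Br_n;V_n)$.
\item If $n$ is odd and $p\mid d$, the dimension of $H_i(\Br_n;V_n)\otimes\Z_p$ is the coefficient of $q^it^n$ in
$$
\frac{qt^3}{(1-q^2t^2)(1-t^2)}\,\Pi_p(q,t).
$$
\item If $n$ is even and $d$ is odd, $H_i(\Br_n;V_n)$ is annihilated by a power of $d$, and also by $nd/2$. Hence an element of order $p^k\nmid d$ can exist only if $p\mid\gcd(n,d)$.
\end{enumerate}
\end{thm}

Part (3) differs from \cite[Thm.~1.2(1)]{CS}, which excludes elements of order $p^k\nmid d$ as soon as one of $n,d$ is odd. \emph{For even $n$ that assertion is false}: the group $H_{10}(\Br_{12};H_1(\Sigma^3_{12}))$ has an element of order $9$ (Proposition \ref{prop:nine}). The bound proved in the body of that paper, \cite[Thm.~8.2]{CS}, assumes $n$ odd and is not affected. All other assertions of the two theorems are proved here as stated.

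\begin{thm}[see Theorems \ref{thm:stab}, \ref{thm:range}, \ref{thm:series}]\label{thm:C}
\leavevmode
\begin{enumerate}
\item The map $H_i(\Br_n;V_n)\to H_i(\Br_{n+1};V_{n+1})$ is onto if $i\le\frac n2-1$ and bijective if $i<\frac n2-1$.
\item Let $n$ be even. Then $H_i(\Br_n;V_n)$ is finite if $i+3\le n$. It has no $p$-torsion if $p\nmid d$ and $\frac{pi}{p-1}+3\le n$. If $\frac{3i}2+3\le n$, it has torsion only at primes dividing $d$, and is in fact annihilated by $d$ \textup{(Remark \ref{rem:two})}.
\item The stable value of $H_i(\Br_n;V_n)$ is $\bigoplus_{k\ge1}H_{i+1-2k}(\Br_\infty;\Z_d)$. For $p\mid d$, the stable groups tensored with $\Z_p$ have Poincar\'e series $\frac q{1-q^2}\Pi_p(q,1)$.
\end{enumerate}
\end{thm}

The proof in \cite{CS} extends the case $d=2$ treated in \cite{CS2}, and starts from a Mayer--Vietoris sequence due to Bianchi \cite{Bi}. It uses the bases found by Callegaro and Marin \cite{CM} for the twisted homology of the Artin groups of type $B$ over each prime field. It then computes Bockstein and transfer maps in these bases, and solves an extension problem by counting ranks. None of these steps is needed here. Apart from textbook homological algebra, we use only the standard free resolution of the Artin group of type $B$.

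Several ingredients have appeared before. Chen \cite{Ch} obtained the rational homology of $\mathrm E_n^d$ by passing through the Burau representation to type $B$, and Sections \ref{sec:setting} and \ref{sec:complex} are an integral, chain-level version of his reduction. Reading the complexes of Fuks and Vainshtein \cite{Fu,Va} as bar complexes of divided power algebras goes back to Markaryan \cite{Ma}. This was developed in \cite{Ca,ETW}, and by Hoang \cite{Ho} for type $B$ over a field. Closest in method is Weinstein \cite{We}, who writes the complex of the braid group as the bar complex of the tensor product of an exterior and a divided power algebra, and uses the Eilenberg--Zilber maps. He works with constant coefficients and recovers, among other things, Goryunov's computation \cite{Go} for type $D$, which is the case $d=2$. Finally, the stable groups in Theorem \ref{thm:C}(3) also follow from the recent identification of the plus construction of $\mathrm B(d,d,\infty)$ by Bianchi, Callegaro, Caputi and Salvatore \cite{BCCS}, which uses group completion and scanning.

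Our observation is that the tensor decomposition persists for the twisted complex of type $B$ over $R=\Z[\tau]/(1+\tau+\dots+\tau^{d-1})$. In each positive weight the exterior factor contributes the complex $R\xrightarrow{1-\tau}R$, which is a resolution of $\Z_d$. So it replaces the twisted coefficients by the constant coefficients $\Z_d$, for all primes at once.

\setcounter{tocdepth}{1}
\tableofcontents

\section{General setting}\label{sec:setting}

Put $\nu:=1+\tau+\dots+\tau^{d-1}$ and $R:=\Z[\tau]/(\nu)$. The ring $R$ is a free abelian group, $\tau^d=1$, and $R/(1-\tau)=\Z_d$. In particular $1-\tau$ divides $d$ and is not a zero divisor. For a chain complex $C$ we write $C[k]$ for $C$ with degrees raised by $k$.

Let $G_n$ be the Artin group of type $B_n$. Its standard generators are $\sigma_0,\dots,\sigma_{n-1}$, where $\sigma_1,\dots,\sigma_{n-1}$ generate $\Br_n$. It is classical (see \cite{CP}) that $G_n=F_n\rtimes\Br_n$, for the usual action of braids on $F_n=\pi_1(\overline{\mathrm D}\setminus P,1)$. The group $F_n$ is free on loops $f_1,\dots,f_n$ around the points of $P$, all conjugate in $G_n$ to $\sigma_0$. We let $\sigma_0$ act on $R$ by $\tau$ and the other generators by $1$, so that each $f_j$ acts by $\tau$.

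The stabilization map $V_n\to V_{n+1}$ comes from viewing $\Sigma_n^d$ as the part of $\Sigma_{n+1}^d$ over a disk that contains the first $n$ points.

\begin{lem}\label{lem:burau}
We have $H_0(F_n;R)=\Z_d$ and $H_1(F_n;R)\cong V_n$ as $\Br_n$-modules, compatibly with stabilization.
\end{lem}

\begin{proof}
The first claim is clear. Let $S=\Z[\tau]/(\tau^d-1)$, so that $R=S/\Z\nu$. Computing on a wedge of $n$ circles we find
\begin{align*}
H_1(\Sigma_n^d\setminus P)=H_1(F_n;S)&=\{v\in S^n\mid \textstyle\sum v_j\in\Z\nu\},\\
H_1(F_n;R)&=\{v\in R^n\mid \textstyle\sum v_j=0\}.
\end{align*}
The first group maps onto the second with kernel $(\Z\nu)^n$. This kernel is spanned by the lifts of the loops $f_j^d$, which are the circles around the ramification points. Hence the quotient is $V_n$.

The function $\prod_{x\in P}(1-x)^{1/d}$ is single-valued on $\mathrm C_n$, so the monodromy fixes the points over the base point. Its action on $H_1(F_n;S)$ is therefore the one induced by the action on $F_n$. All the maps are natural for $F_n\subset F_{n+1}$.
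\end{proof}

\section{Complexes for the Artin groups of type $A$ and $B$}\label{sec:complex}

We recall the free $\Z G_n$-resolution $\cS$ of $\Z$ due to Salvetti, De Concini and Squier (\cite{Sa,DS,Sq}; see \cite[Thm.~5.15]{Pa}). It has a generator $e_J$ of degree $|J|$ for each $J\subset\{0,\dots,n-1\}$, and
\begin{equation}\label{eq:res}
\partial e_J=\sum_{j\in J}(-1)^{\#\{k\notin J\,\mid\,0\le k<j\}}\,T_{J,j}\,e_{J\setminus\{j\}},\qquad T_{J,j}=\sum_w(-1)^{\ell(w)}\widetilde w .
\end{equation}
Here $W_J$ is the parabolic subgroup of the Coxeter group, $w$ runs over the shortest representatives of the cosets $W_J/W_{J\setminus\{j\}}$, and $\widetilde w\in G_n$ is given by a reduced expression of $w$. (Multiplying $e_J$ by $(-1)^{\sum_{j\in J}j}$ gives the more usual signs.) The $e_J$ with $0\notin J$ span over $\Z\Br_n$ the corresponding resolution $\overline\cS$ for $\Br_n$.

We need two standard facts on the Coxeter group of type $B_k$ (see \cite[\S2.3]{CMS}). First, its shortest representatives modulo the symmetric group are obtained by omitting some of the brackets from $(s_0)(s_1s_0)\cdots(s_{k-1}\cdots s_0)$, and these expressions are reduced. So if $0,\dots,k-1\in J$ and $k\notin J$, with $k\geq1$, then
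\begin{equation}\label{eq:T}
T_{J,0}=(1-\sigma_0)(1+\sigma_1\sigma_0)\cdots\big(1+(-1)^k\sigma_{k-1}\cdots\sigma_0\big).
\end{equation}
Second, if $s_0$ has weight $t$ and the other generators have weight $q$, its Poincar\'e polynomial is $[k]_q!\prod_{l=0}^{k-1}(1+tq^l)$, where $[k]_q!$ is that of the symmetric group.

\begin{df}
A \emph{word} of \emph{weight} $n$ and \emph{length} $r\ge0$ is a sequence $[a_0|a_1|\cdots|a_r]$ of integers with sum $n$, where $a_0\ge0$ and $a_1,\dots,a_r\ge1$. It stands for the generator $e_J$ such that the complement of $J$ is $\{a_0+\dots+a_i\mid 0\le i<r\}$, and so it has degree $n-r$.
\end{df}

The complex $\cB_n:=R\otimes_{G_n}\cS$ is free over $R$ on the words of weight $n$. Its coefficients are quotients of Poincar\'e polynomials evaluated at $q=-1$, $t=-\tau$. Thus
\begin{equation}\label{eq:bd}
\partial[a_0|\cdots|a_r]=\sum_{i=0}^r(-1)^i\sum_{b+c=a_i}\kappa_i(b,c)\,[a_0|\cdots|a_{i-1}|b|c|a_{i+1}|\cdots|a_r],
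\end{equation}
where the inner sum is over the splittings that give a word, and
$$
\kappa_i(b,c)=\binom{b+c}{b}_{q=-1}\quad(i\ge1),\qquad
\kappa_0(b,c)=\binom{b+c}{b}_{q=-1}\ \prod_{l=b}^{b+c-1}\big(1-(-1)^l\tau\big).
$$
The Gaussian binomial vanishes at $q=-1$ when $b$ and $c$ are both odd. In the remaining cases, that is for $\epsilon,\eta\in\{0,1\}$ not both equal to $1$, we get
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa_i(2b+\epsilon,2c+\eta)&=\tbinom{b+c}{b}\qquad(i\geq1),\\
\kappa_0(2b+\epsilon,2c+\eta)&=\tbinom{b+c}{b}(1-\tau^2)^c(1-\tau)^\eta .
\end{aligned}
\end{equation}
The complex $\cA_n:=\Z\otimes_{\Br_n}\overline\cS$ computes $H_*(\Br_n)$. It is free over $\Z$ on the words with $a_0=0$, and its boundary is again \eqref{eq:bd}.

\begin{df}
Let $\rho:\cB_n\to\cA_n\otimes\Z_d$ be the map that reduces coefficients modulo $1-\tau$ and kills the words with $a_0>0$. We set $\cX_n:=\ker\rho$. It has an $R$-basis formed by the words with $a_0>0$ and the elements $(1-\tau)[0|a_1|\cdots|a_r]$.
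\end{df}

\begin{prop}\label{prop:model}
The map $\rho$ is a chain map and $H_i(\Br_n;V_n)\cong H_{i+1}(\cX_n)$. Stabilization is induced by appending an entry $1$ to each word.
\end{prop}

\begin{proof}
The complex $\cP=R\otimes_{F_n}\cS$ has homology $H_*(F_n;R)$. It is free over $R[\Br_n]$ on the $e_J$, and its boundary is \eqref{eq:res} with $\tau$ in place of $\sigma_0$. By \eqref{eq:T}, each $T_{J,0}$ becomes a multiple of $1-\tau$. Hence the rule defining $\rho$ gives a surjective chain map $\cP\to\overline\cS\otimes\Z_d$.

The target is a resolution of $\Z_d$ and the map is bijective on $H_0$. By Lemma \ref{lem:burau}, the only homology of the kernel $\cP'$ is $V_n$, in degree $1$. Moreover $\cP'$ is free over $R[\Br_n]$, hence over $\Z\Br_n$: a basis consists of the $e_J$ with $0\in J$ and the $(1-\tau)e_J$ with $0\notin J$. So its complex of coinvariants, which is $\cX_n$, has homology $H_{*-1}(\Br_n;V_n)$ (see \cite[VII.5]{Brown}). The construction is natural for the map $e_J\mapsto e_J$ that covers $G_n\subset G_{n+1}$, and on words this map appends a $1$.
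\end{proof}

\section{The splitting}\label{sec:split}

Call a word \emph{even} if all its entries are even. An even entry never splits into two odd ones in \eqref{eq:bd}. So the chains made of even words of weight $2m$ form subcomplexes
$$
\cA'_m\subset\cA_{2m},\qquad \cB'_m\subset\cB_{2m},\qquad \cX'_m\subset\cX_{2m}.
$$
We allow $m=0$, where the only word is $[0]$. Terms with index $n/2$ are understood to be zero when $n$ is odd.

\begin{df}
Suppose that $a_0$ is even and each other entry of the word $a$ is even or equal to $1$. Let $\Phi(a)$ be the even word obtained by erasing the $1$'s, multiplied by the sign of the shuffle that moves them to the right end. For all other words set $\Phi(a)=0$.
\end{df}

\begin{prop}\label{prop:EZ}
The rule $\Phi$ defines a homotopy equivalence and a quasi-isomorphism, respectively,
$$
\cA_n\longrightarrow\bigoplus_{2m\le n}\cA'_m,\qquad\qquad
\cB_n\longrightarrow\cB'_{n/2}\oplus\bigoplus_{2m<n}\cB'_m/(1-\tau).
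$$
\end{prop}

\begin{proof}
For an augmented $R$-algebra $A$ with augmentation ideal $\bar A$ and a right module $M$, let $\BAR(M,A)=\bigoplus_r M\otimes\bar A^{\otimes r}$ be the normalized bar complex, with differential
$$
\delta(g_0|\cdots|g_r)=\sum_{i=0}^{r-1}(-1)^i\,g_0|\cdots|g_ig_{i+1}|\cdots|g_r .
$$
The Eilenberg--Zilber theorem \cite[VIII.8]{Mac} says that for two such pairs $(L,\Gamma)$ and $(N,\Lambda)$ the shuffle map
\begin{equation}\label{eq:EZ}
\BAR(L,\Gamma)\otimes\BAR(N,\Lambda)\longrightarrow\BAR(L\otimes N,\Gamma\otimes\Lambda)
\end{equation}
is a homotopy equivalence. This map tensors the two initial entries and takes the signed sum of all shuffles of the others.

We apply it to the following algebras and modules, each free over $R$ on the listed elements, with $x_0=1$:
\begin{align*}
\Gamma&=\langle x_0,x_2,x_4,\dots\rangle, & x_{2b}x_{2c}&=\tbinom{b+c}b\,x_{2b+2c};\\
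L&=\langle z_0,z_2,z_4,\dots\rangle, & z_{2b}x_{2c}&=\tbinom{b+c}b(1-\tau^2)^c\,z_{2b+2c};\\
\Lambda&=\langle x_0,x_1\rangle, & x_1x_1&=0;\\
N&=\langle z_0,z_1\rangle, & z_0x_1&=(1-\tau)z_1,\quad z_1x_1=0 .
\end{align*}
Thus $\Gamma$ is the divided power algebra, and $L$ is $\Gamma$ with the action rescaled. The subscripts are weights and play no role in signs.

Put $x_{2b+\epsilon}=x_{2b}\otimes x_\epsilon$ and $z_{2b+\epsilon}=z_{2b}\otimes z_\epsilon$. By \eqref{eq:kappa}, in the tensor products we have
$$
x_bx_c=\kappa_1(b,c)\,x_{b+c},\qquad z_bx_c=\kappa_0(b,c)\,z_{b+c}.
$$
So if we take $[a_0|\cdots|a_r]$ dual to $z_{a_0}|x_{a_1}|\cdots|x_{a_r}$, then \eqref{eq:bd} is the transpose of $\delta$. That is, $\cB_n$ is dual to the weight $n$ part of the target of \eqref{eq:EZ}. Likewise $\cB'_m$ is dual to the weight $2m$ part of $\BAR(L,\Gamma)$. The dual $K_j$ of the weight $j$ part of $\BAR(N,\Lambda)$ is $R$ for $j=0$. For $j\ge1$ it has just two generators, of degrees $1$ and $0$, with
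$$
\partial[1|1|\cdots|1]=(1-\tau)\,[0|1|1|\cdots|1].
$$
Hence \emph{$K_j$ is a free $R$-resolution of $\Z_d$ for every $j\ge1$}.

The map \eqref{eq:EZ} preserves weights, and the transpose of its weight $n$ part is a homotopy equivalence
$$
\cB_n\longrightarrow\bigoplus_{2m+j=n}\cB'_m\otimes_R K_j .
$$
It kills the words in which some $a_i$ with $i\geq1$ is odd and larger than $1$. Any other word, with $a_0=2b+\epsilon$, goes to $[2b|\text{the other even entries}]\otimes[\epsilon|1|\cdots|1]$ with the sign of the shuffle. For $j\ge1$ we compose with $\cB'_m\otimes K_j\to\cB'_m/(1-\tau)$, which is a quasi-isomorphism because $\cB'_m$ is a bounded free complex. The composite is $\Phi$.

For $\cA_n$ use \eqref{eq:EZ} over $\Z$, with the trivial module $\Z$ in place of $L$ and $N$. Then every $K_j$ is $\Z$ in degree $0$.
\end{proof}

By \eqref{eq:kappa}, the first entry of an even word does not split modulo $1-\tau$. Sorting the words by $a_0=2k$ therefore gives a direct sum of complexes
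\begin{equation}\label{eq:Q}
\cB'_m/(1-\tau)=(\cA'_m\otimes\Z_d)\oplus\cQ_m,\qquad \cQ_m:=\bigoplus_{k=1}^m(\cA'_{m-k}\otimes\Z_d)[2k].
\end{equation}

\begin{thm}\label{thm:split}
For all $n\ge1$,
$$
H_i(\Br_n;V_n)\cong H_{i+1}(\cX'_{n/2})\oplus\bigoplus_{2m<n}H_{i+1}(\cQ_m).
$$
Stabilization is the identity on each summand $H_{i+1}(\cQ_m)$ and, for even $n$, maps the first summand to $H_{i+1}(\cQ_{n/2})$.
\end{thm}

\begin{proof}
The rules $\Phi$ and $\rho$ commute, since $\Phi$ does not change $a_0$. So the quasi-isomorphisms of Proposition \ref{prop:EZ} map the surjection $\rho:\cB_n\to\cA_n\otimes\Z_d$ to the surjection
$$
\rho:\ \cB'_{n/2}\oplus\bigoplus_{2m<n}\cB'_m/(1-\tau)\longrightarrow\bigoplus_{2m\le n}\cA'_m\otimes\Z_d .
$$
By the five lemma they induce a quasi-isomorphism between the kernels, $\cX_n\to\cX'_{n/2}\oplus\bigoplus_{2m<n}\cQ_m$. Now apply Proposition \ref{prop:model}. The last assertion holds because appending a $1$ to a word $a$ does not change $\Phi(a)$.
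\end{proof}

We also record the classical Betti numbers of the braid groups \cite{Fu,Co,Va}, with the usual short proof.

\begin{lem}\label{lem:betti}
Let $q$ record the degree and $t$ the weight. The mod $p$ homology of $\bigoplus_m\cA'_m$ has Poincar\'e series $\Pi_p(q,t)$, and $\bigoplus_{n\geq 0}H_*(\Br_n;\Z_p)$ has series $\Pi_p(q,t)/(1-t)$.
\end{lem}

\begin{proof}
The first homology is $\operatorname{Ext}(\Z_p,\Z_p)$ over the mod $p$ divided power algebra. That algebra is the tensor product of the algebras $\Z_p[x_w]/(x_w^p)$ for $w=2p^j$, $j\ge0$. The periodic resolution of such a factor gives, for each $s\geq0$, one class of length $2s$ and weight $spw$, and one of length $2s+1$ and weight $spw+w$. So the factor contributes $(1+q^{w-1}t^w)/(1-q^{pw-2}t^{pw})$. The second series follows from Proposition \ref{prop:EZ}.
\end{proof}

\section{The order of the torsion}

\subsection{Odd $n$}

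\begin{thm}\label{thm:odd}
For odd $n$ we have $H_i(\Br_n;V_n)\cong\bigoplus_{k=1}^{(n-1)/2}H_{i+1-2k}(\Br_{n-2k};\Z_d)$. In particular this group is annihilated by $d$.
\end{thm}

\begin{proof}
The first summand in Theorem \ref{thm:split} is absent. By \eqref{eq:Q},
$$
\bigoplus_{2m<n}\cQ_m=\bigoplus_{k=1}^{(n-1)/2}\Big(\bigoplus_{2l\le n-2k}\cA'_l\Big)\otimes\Z_d\,[2k],
$$
and the inner sum is homotopy equivalent to $\cA_{n-2k}$ by Proposition \ref{prop:EZ}.
\end{proof}

\begin{rem}
Take $n=7$ and $d=4$. The homology of $\Br_5$, $\Br_3$, $\Br_1$ with coefficients in $\Z_4$ is $(\Z_4,\Z_4,\Z_2,\Z_2)$, $(\Z_4,\Z_4)$, $(\Z_4)$. For $i=1,\dots,5$ we get $\Z_4$, $\Z_4$, $\Z_2\oplus\Z_4$, $\Z_2\oplus\Z_4$, $\Z_4$, in agreement with the machine computation in \cite[Table~3]{CS}.
\end{rem}

\subsection{Even $n$ and odd $d$}

Here $d$ need not annihilate the homology. The following example lies just beyond \cite[Table~2]{CS}, which stops at $n=10$.

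\begin{prop}\label{prop:nine}
For $d=3$ the group $H_{10}(\Br_{12};V_{12})$ contains an element of order $9$.
\end{prop}

\begin{proof}
Here $R$ is the ring of Eisenstein integers and $\lambda=1-\tau$ is prime. Up to units, $u=1-\tau^2$ equals $\lambda$ and $3$ equals $\lambda^2$. In degree $12$ the complex $\cX_{12}$ is generated by $[12]$, and
$$
\partial[12]=6u[10|2]+15u^2[8|4]+20u^3[6|6]+15u^4[4|8]+6u^5[2|10]+\tfrac{u^6}{\lambda}\cdot\lambda[0|12].
$$
In the basis of $\cX_{12}$ the coefficients have $\lambda$-adic valuations $3,4,3,6,7,5$. So $\partial[12]=\lambda^3v$ with $0\neq v\in\cX_{12}$. Since $\cX_{12}$ is free over a domain, $v$ is a cycle and its class generates a copy of $R/(\lambda^3)$ in $H_{11}(\cX_{12})\cong H_{10}(\Br_{12};V_{12})$. As $\lambda^3$ divides $9$ but not $3$, this class has order $9$.
\end{proof}

\begin{thm}\label{thm:oddd}
If $d$ is odd and $n=2m$, then $H_i(\Br_n;V_n)$ is annihilated by a power of $d$, and also by $md$.
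\end{thm}

\begin{proof}
By Theorem \ref{thm:split} it is enough to treat $\cX'_m$. The element $u=1-\tau^2$ divides $1-\tau^{d+1}=1-\tau$, so it divides $d$. After inverting $d$, the complex $\cX'_m$ equals $\cB'_m$ and $L$ is the free $\Gamma$-module on $z_0$. The bar complex of this free module is contractible in positive weights, which proves the first claim.

For the second claim we show that multiplication by $mu$ is null-homotopic. The complex $\cX'_m$ is dual to the weight $2m$ part of $\BAR(L',\Gamma)$, where $L'\subset L[1/d]$ is spanned by $L$ and $z_0/(1-\tau)$. We may use the homotopy equivalent unnormalized complex, in which $\delta$ has a last term applying the augmentation to $g_r$. Put
$$
\theta x_{2c}=u\,x_{2c-2},\qquad \theta z_{2c}=z_{2c-2}\quad(c\geq1),\qquad\theta x_0=\theta z_0=0.
$$
By Pascal's rule $\theta$ is a derivation for the product of $\Gamma$ and for its action on $L'$. Moreover $(\theta g)x_2=cu\,g$ for every $g$ of weight $2c$. Let $\theta_k$ be $\theta$ applied to the entry in position $k$, and let $y_k$ be multiplication of that entry by $x_2$. Define
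$$
h(g_0|\cdots|g_r)=\sum_{0\le k\le i\le r}(-1)^i\,\theta_k(g_0|\cdots|g_i|x_2|g_{i+1}|\cdots|g_r).
$$
Since $\theta$ is a derivation, all terms of $\delta h+h\delta$ cancel in pairs, except those in which $\delta$ removes the inserted $x_2$. With the convention $y_{r+1}=0$, these give
$$
\delta h+h\delta=\sum_{0\le k\le i\le r}(y_i-y_{i+1})\theta_k=\sum_{k=0}^r y_k\theta_k=mu.
$$
As $u$ divides $d$, the claim follows.
\end{proof}

For $d=3$ and $n=12$ the theorem bounds the exponent by $9$, and Proposition \ref{prop:nine} shows that this value is attained.

\section{Stabilization and Poincar\'e series}

\subsection{The stable range}

\begin{thm}\label{thm:stab}
The map $H_i(\Br_n;V_n)\to H_i(\Br_{n+1};V_{n+1})$ is onto if $i\le\frac n2-1$ and bijective if $i<\frac n2-1$. For odd $n$ it is split injective in all degrees.
\end{thm}

\begin{proof}
An even word of weight $2m$ has length at most $m$, and at most $m-1$ if $a_0>0$. So $\cX'_m$ is zero in degrees below $m$, and $\cQ_m$ is zero in degrees up to $m$. Now use Theorem \ref{thm:split}.

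If $n=2m-1$, the map is split injective with cokernel $H_{i+1}(\cX'_m)$, which vanishes for $i+1\le n/2$. If $n=2m$, it is the direct sum of an identity and a map $H_{i+1}(\cX'_m)\to H_{i+1}(\cQ_m)$. The target of the latter vanishes for $i+1\le m$, and its source for $i+1<m$.
\end{proof}

\begin{thm}\label{thm:range}
Let $n=2m$. For every prime $p$,
\begin{equation}\label{eq:vanish}
H_{i+1}(\cX'_m)\otimes\Z_p=0\qquad\text{if}\quad \tfrac{pi}{p-1}+2<n.
\end{equation}
Consequently $H_i(\Br_n;V_n)$ has no $p$-torsion in this range if $p\nmid d$. It is finite if $i+3\le n$, and it has torsion only at primes dividing $d$ if $\frac{3i}2+3\le n$.
\end{thm}

\begin{proof}
Filter $\cX'_m$ by $a_0$. The successive quotients are shifted copies of $\cA'_l\otimes R$ with $l\le m$, and these identifications preserve length. So if $H_{i+1}(\cX'_m\otimes\Z_p)\ne0$, then by Lemma \ref{lem:betti} some monomial $q^at^b$ of $\Pi_p$ has $b\le n$ and length $b-a=n-i-1$.

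This monomial is a product of the monomials displayed in the definition of $\Pi_p$. Each of those has length at most $1/p$ times its weight, except possibly $qt^2$, which has length $1$ and is used at most once. Hence $n-i-1\le 1+\frac{n-2}p$, that is $n\le\frac{pi}{p-1}+2$. This proves \eqref{eq:vanish}.

The other summands in Theorem \ref{thm:split} are annihilated by $d$, and all the groups are finitely generated. This gives the claim on $p$-torsion. If $i+3\le n$, then \eqref{eq:vanish} applies for large $p$, so the group is finite. If $\frac{3i}2+3\le n$, it applies for all odd $p$. The prime $2$ either divides $d$ or is excluded by the first claim of Theorem \ref{thm:oddd}.
\end{proof}

\begin{rem}\label{rem:two}
The last clause of \cite[Thm.~1.3(2)]{CS} can also be read as saying that $d$ itself annihilates the group when $\frac{3i}2+3\le n$. This is true as well. We have just seen that $H_{i+1}(\cX'_m)$ is then a finite $2$-group, trivial for odd $d$, so it suffices to show that $2$ annihilates it.

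Let $\beta$ be the injective chain map that appends an entry $2$ to an even word. For a cycle $w$ we have $\partial[w|4]=\pm2[w|2|2]$, so $2\beta^2=0$ in homology. Modulo $2$ the divided power algebra is exterior. Hence the mod $2$ homology of $\bigoplus_l\cA'_l$ is polynomial, under concatenation, on $[0|2],[0|4],[0|8],\dots$, and $\beta$ is multiplication by the first generator. The mod $2$ homology of the complex $\operatorname{coker}\beta$ thus vanishes when the length exceeds a quarter of the weight. By the filtration above the same holds for $\beta$ on $\bigoplus_l\cX'_l$, so in this range $\beta$ is onto in homology localized at $2$. Our length $r=n-i-1$ is at least $\frac n3+1$, so $4r>n$ and $4(r-1)>n-2$. Therefore $\beta^2$ maps onto $H_{i+1}(\cX'_m)$, and $2$ annihilates this group.
\end{rem}

\subsection{The series}

\begin{thm}\label{thm:series}
Let $p$ be a prime dividing $d$. Then
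$$
\sum_{n\ \mathrm{odd}}\ \sum_i\dim\big(H_i(\Br_n;V_n)\otimes\Z_p\big)\,q^it^n=\frac{qt^3}{(1-q^2t^2)(1-t^2)}\,\Pi_p(q,t).
$$
The stable groups are $\bigoplus_{k\ge1}H_{i+1-2k}(\Br_\infty;\Z_d)$, and after tensoring with $\Z_p$ their Poincar\'e series is $\frac q{1-q^2}\,\Pi_p(q,1)$.
\end{thm}

\begin{proof}
Since $p\mid d$, the universal coefficient theorem shows that $H_j(\Br_l;\Z_d)\otimes\Z_p$ and $H_j(\Br_l;\Z_p)$ have the same dimension. By Lemma \ref{lem:betti}, these dimensions for odd $l$ have generating series $\frac t{1-t^2}\Pi_p(q,t)$, because $\Pi_p$ is even in $t$. Theorem \ref{thm:odd} multiplies this series by $\sum_{k\ge1}q^{2k-1}t^{2k}=\frac{qt^2}{1-q^2t^2}$, which gives the first formula.

For the stable groups let $n$ tend to infinity through odd values in Theorem \ref{thm:odd}. By Proposition \ref{prop:EZ} and Lemma \ref{lem:betti}, the homology of $\Br_l$ stabilizes to that of $\bigoplus_m\cA'_m$, with mod $p$ series $\Pi_p(q,1)$. The shifts contribute $\sum_{k\ge1}q^{2k-1}=\frac q{1-q^2}$.
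\end{proof}

\end{document}
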